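# Stable Mixtures in Performative Reinforcement Learning: The Optimal Error Floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deployed policy can change the rewards and transitions of its environment. Randomizing over models stabilizes such feedback in convex supervised learning, but in reinforcement learning an error floor remains. We determine this floor up to absolute constants. If transitions vary by at most $\delta_P$ in total variation, rewards vary by at most $\delta_r$, and $H=1/(1-\gamma)$ is the effective horizon, then the floor is
$$\min\{H,\ \gamma H^2\delta_P\delta_r+\gamma^2H^3\delta_P^2\}.$$
The best previous upper bound was of order $\gamma H^3\delta_P$. Regularized planning in the average of past environments attains the floor in polynomial time. An optimistic variant does so from trajectories alone, with no coverage assumption. Below the floor, stable mixtures may fail to exist, and for Lipschitz environments they can require exponentially many deployments to find. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the same quantity is the optimal limiting average regret of efficient online learning with stationary policies. Finally, we answer a question of Mandal by showing that the known local and global stability guarantees cannot hold together.

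## 1 Introduction

Reinforcement learning usually treats the environment as fixed. In many applications it is not: a recommendation policy changes the habits of its users, and a routing policy changes traffic. Mandal, Triantafyllou and Radanovic [14] model this effect by letting each policy induce its own Markov decision process, extending the performative prediction framework of Perdomo et al. [15]. A policy is *stable* if it is optimal in the process it induces, so that retraining offers no improvement.

Stable policies need not exist when the environment responds discontinuously. For convex supervised learning, Farina and Perdomo [6] removed this obstacle by randomizing: the iterates of any no-regret algorithm form an asymptotically stable mixture, however the data respond. Mandal [13] showed that the corresponding statement fails in reinforcement learning. Even the best mixture can have a positive stability gap.

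The size of this gap has remained undetermined. Write $H$ for the effective horizon and $\delta_P$ for the range of the induced transitions. The algorithm of [13] reaches a gap of order $\gamma H^3\delta_P$. The lower bounds in that paper are of order $\gamma H\delta_P$, for learners with a limited number of trajectories, and $\min\{H,H^3\delta_P^2\}$, for all mixtures when $\gamma\ge 1/2$. The paper also gives a second algorithm, which drives a local version of the gap to zero, and asks whether one dynamic can achieve both guarantees.

### 1.1 Contributions

We settle both problems. Let $\delta_r$ be the range of the induced rewards, and set
$$p:=\gamma H\delta_P,\qquad q:=\delta_r+p,\qquad F:=H\min\{1,pq\}.\tag{1}$$
We show that the optimal worst-case gap is $\Theta(F)$, uniformly in $\gamma$, $\delta_P$ and $\delta_r$. When $p\le1$ and rewards are unrestricted, $F$ has order $\gamma H^2\delta_P$, a factor $H$ below the previous upper bound. When rewards are fixed, $F$ is quadratic in $\delta_P$.

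Our first algorithm averages all environments seen so far and deploys the entropy-regularized optimal policy of the average (Section 4.1). After $T$ deployments its gap is at most
$$5F+6\sqrt{H^3\log A/T},$$
where $A$ is the number of actions. It needs no knowledge of $\delta_P$ or $\delta_r$, but it observes each induced model. The second algorithm sees only trajectories of the deployed policies from the initial distribution (Section 4.2). It reaches gap $25F+\varepsilon$ with polynomially many samples. The main point is that an exploration bonus of first-order size changes the gap only at second order.

We then prove three matching lower bounds (Section 5). There is an environment with four states in which every mixture has gap at least $F/16$. For Lipschitz environments, beating a constant multiple of $F$ takes exponentially many deployments. For independent, identically distributed environments, an efficient online learner using stationary policies cannot reach average regret $F/600$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

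Finally, for every $\delta_P>0$ we construct an environment in which each mixture has either local gap at least $\gamma H\delta_P/24$ or global gap at least $\gamma H/4$ (Section 6). The question of [13] therefore has a negative answer.

### 1.2 Related Work

**Performative reinforcement learning.** The closest work is [13], whose definitions we use. Its global guarantee is $\gamma H^3\epsilon_P+H^2\sqrt{\log A/(2T)}$, where $\epsilon_P$ agrees with $\delta_P$ up to a factor of two. Its sample-based version uses fewer samples than ours, but starts rollouts at arbitrary state-action pairs. Its Lemma 4 already gives the order of our nonexistence bound for $\delta_r=0$ and $\gamma\ge1/2$. The new part of that bound is the term $\gamma H^2\delta_P\delta_r$. Earlier papers study regularized retraining under Lipschitz assumptions [14], including retraining on data from several deployments [16]. For supervised learning, [7] studies deployment complexity and [2] proves hardness of finding a single stable model.

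**Online Markov decision processes.** Efficient no-regret learning is possible when only rewards change [5, 20], and is computationally hard when transitions change arbitrarily [5, 1]. Yu and Mannor [19] and Jin et al. [12] obtain regret bounds that degrade linearly with the perturbation of the transitions, the latter under bandit feedback. Our online bound assumes full information and depends on a product of two perturbations.

**Techniques.** Planning on aggregated data appears in [17], and averaged models are used in federated learning [11]. With fixed transitions, our first algorithm is follow-the-regularized-leader over occupancy measures. Its analysis uses a total-variance argument in the style of [3]. The treatment of unexplored states follows R-max [4]. The appendix adapts the path construction of Hirsch, Papadimitriou and Vavasis [10], with vertices placed at codewords as in Rubinstein [18].

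## 2 Notation and Preliminaries

This section collects the facts about Markov decision processes that we need. Fix a set of $S$ states, a set of $A\ge2$ actions, an initial distribution $\rho$, and a discount factor $\gamma\in(0,1)$. Set $H=1/(1-\gamma)$, so that $1+\gamma H=H$. Logarithms are natural. Squares of vectors and inequalities between vectors are coordinatewise.

### 2.1 Models and Value Deviation

A *model* $M=(P,r)$ consists of a transition kernel $P$ and rewards $r(s,a)\in[0,1]$. A *policy* is always stationary and may be randomized. For a function $e(s,a)$, write $e^\pi(s)=\sum_a\pi(a|s)e(s,a)$, and let $P^\pi$ be the transition matrix of $\pi$. Define
$$R_M^\pi=(I-\gamma P^\pi)^{-1},\qquad V_M^\pi=R_M^\pi r^\pi,\qquad J_M(\pi)=\rho^\top V_M^\pi .$$
The matrix $R_M^\pi$ is nonnegative and its rows sum to $H$. The occupancy measure $d_M^\pi$ is the probability distribution on state-action pairs satisfying $\rho^\top R_M^\pi e^\pi=H\langle d_M^\pi,e\rangle$ for all $e$.

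Let $\|P-P'\|$ be the largest total variation distance between corresponding rows. For every vector $V$,
$$\|(P'-P)V\|_\infty\le\|P'-P\|\,(\max V-\min V).\tag{2}$$
Given $\delta_P,\delta_r\in[0,1]$, we call two models *$(\delta_P,\delta_r)$-close* if $\|P-P'\|\le\delta_P$ and $\|r-r'\|_\infty\le\delta_r$. If the members of a family are pairwise close, then so are their convex combinations. The symbols $p,q,F$ are always as in (1).

The next lemma is the standard simulation identity, expanded by one more order.

**Lemma 1 (Value deviation).** *Let $M,M'$ be $(\delta_P,\delta_r)$-close. Fix a policy $\pi$ and a vector $k$, and set*
$$U=R_M^\pi(r^\pi-k),\qquad U'=R_{M'}^\pi(r'^\pi-k),\qquad e=r'-r+\gamma(P'-P)U.$$
*Then*
$$U'-U=R_{M'}^\pi e^\pi.\tag{3}$$
*If $0\le U\le H$, then also*
$$\|e\|_\infty\le q\qquad\text{and}\qquad\|U'-U-R_M^\pi e^\pi\|_\infty\le2Hpq.\tag{4}$$

*Proof.* Direct substitution gives $(I-\gamma P'^\pi)(U'-U)=e^\pi$, which is (3). This step requires neither closeness nor any bound on the rewards. The bound on $e$ follows from (2). Finally,
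$$(R_{M'}^\pi-R_M^\pi)e^\pi=\gamma R_{M'}^\pi(P'^\pi-P^\pi)R_M^\pi e^\pi.$$
Since $\|R_M^\pi e^\pi\|_\infty\le Hq$, the right side has norm at most $\gamma H\delta_P\cdot2Hq$. ∎

### 2.2 Regularized Planning

For $\tau>0$, let $U_{M,\tau}$ be the unique solution of the soft Bellman equation
$$U(s)=\tau\log\Big(\frac1A\sum_a e^{Q(s,a)/\tau}\Big),\qquad Q=r+\gamma PU,\tag{5}$$
and let $\pi_{M,\tau}(a|s)\propto e^{Q(s,a)/\tau}$. Let $k^\pi(s)\in[0,\log A]$ denote the relative entropy of $\pi(\cdot|s)$ with respect to the uniform distribution. It is standard [8] that the right side of (5) is a $\gamma$-contraction in $U$, and that
$$U_{M,\tau}=\max_\pi R_M^\pi(r^\pi-\tau k^\pi),$$
with the maximum attained in every coordinate by $\pi_{M,\tau}$. In particular $0\le U_{M,\tau}\le H$, the lower bound coming from the uniform policy.

Put $\Phi_\tau(M)=\rho^\top U_{M,\tau}$ and $\Phi_0(M)=\max_\pi J_M(\pi)$. The same formula gives
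$$\Phi_{\tau'}(M)\le\Phi_\tau(M)+(\tau-\tau')H\log A\qquad\text{for }0\le\tau'\le\tau.\tag{6}$$

## 3 Policy-Dependent Environments

An *environment* is a Borel map $\pi\mapsto M(\pi)$ from policies to models. A *mixture* $\mu$ is a probability distribution over policies. When a mixture is used, the environment responds to the policy that is drawn.

**Definition 1 (Stability gaps [13]).** The global and local gaps of $\mu$ are
$$\operatorname{Gap}(\mu)=\max_{\pi'}\ \mathbb E_{\pi\sim\mu}\big[J_{M(\pi)}(\pi')-J_{M(\pi)}(\pi)\big],$$
$$\operatorname{Gap}^{\rm loc}(\mu)=\max_{\pi'}\ \mathbb E_{\pi\sim\mu}\Big[\frac{d}{dh}J_{M(\pi)}\big((1-h)\pi+h\pi'\big)\Big|_{h=0}\Big].$$

By the policy gradient formula, the second expression equals the occupancy-weighted advantage in [13, Definition 2]. The word "gap" without qualification refers to the global gap.

**Assumption 1 (Bounded range).** The models $M(\pi)$ are pairwise $(\delta_P,\delta_r)$-close.

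No continuity is required, and the choice $\delta_r=1$ leaves the rewards unrestricted. We call an environment *$(\delta_P,\delta_r)$-Lipschitz* if $M(\pi)$ and $M(\pi')$ are $(\zeta\delta_P,\zeta\delta_r)$-close for all $\pi,\pi'$, where $\zeta=\max_s\mathrm{TV}(\pi(\cdot|s),\pi'(\cdot|s))$. Since $\zeta\le1$, such an environment satisfies Assumption 1.

A single retraining step provides a baseline. By Lemma 1, the value of a fixed policy differs by at most $Hq$ between any two induced models. An optimal policy for any one of them therefore has gap at most $\min\{H,2Hq\}$. We will see that mixtures improve this by a factor of order $\min\{1,p\}$.

## 4 Algorithms for Finding Stable Mixtures

We present two algorithms. The first observes each induced model. The second runs the first on optimistic models built from trajectories.

### 4.1 Pooled Retraining

In round $t$ the learner deploys $\pi_t$ and then observes a model $M_t$. *Pooled retraining* starts from the uniform policy $\pi_1$ and sets
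$$\bar M_t=\frac1t\sum_{j=1}^tM_j,\qquad\tau_t=\sqrt{\frac{H}{t\log A}},\qquad\pi_{t+1}=\pi_{\bar M_t,\tau_{t+1}}.\tag{7}$$
The analysis rests on the following estimate. It bounds the effect of adding a model to the pool by the value that the current policy earns in that model.

**Lemma 2 (One-step estimate).** *Let $M,M'$ be $(\delta_P,\delta_r)$-close and let $\tau>0$. For all $h\in[0,\frac12]$,*
$$\Phi_\tau\big((1-h)M+hM'\big)\le(1-h)\Phi_\tau(M)+h\big(J_{M'}(\pi_{M,\tau})+3Hpq\big)+\frac{h^2H^2q^2}{2\tau}.$$

*Proof.* Write $M_h=(P_h,r_h)=(1-h)M+hM'$ and $\varphi(h)=\Phi_\tau(M_h)$. Let $U,Q,\pi$ be the solution of (5) and its policy for $M_h$, and let $R=R_{M_h}^\pi$. These are smooth in $h$ by the implicit function theorem, because $I-\gamma P_h^\pi$ is invertible. Denote derivatives in $h$ by dots, and put $e=r'-r+\gamma(P'-P)U$. By (2), $\|e\|_\infty\le q$. Differentiating (5) gives
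$$\dot Q=e+\gamma P_h\dot U,\qquad\dot U=\dot Q^\pi.$$
Hence $\dot U=Re^\pi$ and $\|\dot U\|_\infty\le Hq$.

At $h=0$, apply Lemma 1 with $k=\tau k^\pi$. Since $k\ge0$, we have $\rho^\top U'\le J_{M'}(\pi)$, and therefore
$$\varphi'(0)\le J_{M'}(\pi_{M,\tau})-\Phi_\tau(M)+2Hpq.\tag{8}$$

Next, $\dot\pi(a|s)=\pi(a|s)(\dot Q(s,a)-\dot U(s))/\tau$. Differentiating again yields
$$\ddot U=R\Big(\frac{\Sigma}{\tau}+2\gamma(P'^\pi-P^\pi)\dot U\Big),\qquad\text{where }\Sigma=(\dot Q^2)^\pi-\dot U^2.$$
By (2), the second term contributes at most $4Hpq$. For the first, write $\dot Q=(1-\gamma)He+\gamma P_h\dot U$. Jensen's inequality gives $\dot Q^2\le Hq^2+\gamma P_h(\dot U^2)$, so
$$\Sigma\le Hq^2-(I-\gamma P_h^\pi)(\dot U^2).$$
Multiplying by the nonnegative matrix $R$ gives $R\Sigma\le H^2q^2$. Consequently,
$$\varphi''(h)\le H^2q^2/\tau+4Hpq.\tag{9}$$
The claim follows from Taylor's theorem, (8), (9), and $2h^2\le h$. ∎

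**Theorem 1 (Pooled retraining).** *Let $M_1,\dots,M_T$ be pairwise $(\delta_P,\delta_r)$-close, where $M_t$ may depend arbitrarily on $\pi_1,\dots,\pi_t$. The policies (7) satisfy*
$$\max_\pi\frac1T\sum_{t=1}^T\big(J_{M_t}(\pi)-J_{M_t}(\pi_t)\big)\le5F+6\sqrt{\frac{H^3\log A}{T}}.$$
*In particular, under Assumption 1 and with $M_t=M(\pi_t)$, the same bound holds for the gap of the uniform mixture of $\pi_1,\dots,\pi_T$.*

*Proof.* The left side is at most $H$, so we may assume $5pq<1$. Since $p\le q\le 1+p$, this implies
$$F=Hpq,\qquad p<\tfrac12,\qquad q<\tfrac32.\tag{10}$$
Set $\Psi_t=t\,\Phi_{\tau_t}(\bar M_t)$. Then $\Psi_1\le H+J_{M_1}(\pi_1)$. For $t\ge2$, apply Lemma 2 with $M=\bar M_{t-1}$, $M'=M_t$, $\tau=\tau_t$ and $h=1/t$. Together with (6), it gives
$$\Psi_t\le\Psi_{t-1}+(t-1)(\tau_{t-1}-\tau_t)H\log A+J_{M_t}(\pi_t)+3Hpq+\frac{H^2q^2}{2t\tau_t}.\tag{11}$$

Now fix a comparator $\pi$. Apply Lemma 1 with $M=\bar M_T$, $M'=M_t$ and $k=0$. The resulting functions $e$ are linear in $M_t-\bar M_T$, so they sum to zero over $t$. Thus (4) and (6) imply
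$$\sum_{t=1}^TJ_{M_t}(\pi)\le TJ_{\bar M_T}(\pi)+2THpq\le\Psi_T+T\tau_TH\log A+2THpq.$$
Sum (11) and use the identity $\sum_{t=2}^T(t-1)(\tau_{t-1}-\tau_t)+T\tau_T=\sum_{t=1}^T\tau_t$. We obtain
$$\begin{aligned}\sum_{t=1}^T\big(J_{M_t}(\pi)-J_{M_t}(\pi_t)\big)&\le5THpq+H+\sum_{t=1}^T\Big(\tau_tH\log A+\frac{H^2q^2}{2t\tau_t}\Big)\\&\le5TF+H+(2+q^2)\sqrt{H^3T\log A}.\end{aligned}$$
Finally, $q^2<9/4$ and $H\le\frac54\sqrt{H^3T\log A}$. ∎

**Remark 1 (Computation).** Iterating (5) approximates $\pi_t$ to total variation $\zeta$ at every state in $O(H\log(2+H/(\tau_t\zeta)))$ sweeps. Theorem 1 allows arbitrary models within the range, so it applies to the models induced by the approximations. Deploying the approximations adds at most $H^2\zeta$ to the bound. The method therefore runs in polynomial time.

### 4.2 Pooled Retraining from Trajectories

Suppose now that the learner can only run a deployed policy $\pi$ from $\rho$ in $M(\pi)$. Stopping after each transition with probability $1-\gamma$ and keeping the last transition produces a *sample*. It consists of a pair $(s,a)\sim d_{M(\pi)}^\pi$, a next state drawn from the corresponding row, and a reward in $[0,1]$ with the correct mean. A sample takes $H$ steps in expectation.

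Rows that the policy rarely visits cannot be estimated, and changing the policy to visit them changes the model. We instead reuse old estimates of these rows and add a bonus $q$ to their rewards. The bonus covers any change since the estimate was made. It enlarges the reward range but not the transition range, so the floor keeps its order.

**Algorithm (Optimistic pooled retraining).** The inputs are $q$ and integers $T,m,n$. Adjoin an absorbing state $\top$ with reward $1$. Maintain a table $(\hat P,\hat r)$ in which, initially, every pair has reward $1$ and leads to $\top$. Start a copy of (7), and repeat the following round.

1. Deploy the current policy $\pi_t$ and draw $n$ samples. Call a pair *fresh* if it occurs at least $m$ times in this round.
2. Overwrite each fresh row of the table with the empirical transition law and mean reward of its first $m$ occurrences in this round.
3. If some pair is fresh for the first time in the whole run, keep the table, restart (7) from $t=1$, and begin a new round.
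4. Otherwise, form $\tilde M_t=(\tilde P_t,\tilde r_t)$ from the table by adding $q$ to the reward of every original pair that is not fresh. Pass $(\tilde P_t,\tilde r_t/3)$ to (7).

When one copy of (7) completes $T$ rounds, output the uniform mixture of its policies.

**Theorem 2 (Trajectory feedback).** *Suppose Assumption 1 holds with known $\delta_P,\delta_r$, and let $\varepsilon,\eta\in(0,1)$. With probability at least $1-\eta$, one can find a mixture with*
$$\operatorname{Gap}(\mu)\le25F+\varepsilon$$
*using $O(SAH^3\varepsilon^{-2}\log A)$ deployments. The number of samples and the running time are polynomial in $S,A,H,1/\varepsilon$ and $\log(1/\eta)$.*

*Proof.* If $5pq\ge1$, any mixture will do. Assume otherwise, so that (10) holds and $\tilde r_t\in[0,3]$. Run the algorithm with
$$\xi=\frac{\varepsilon}{224H^2},\qquad T=\Big\lceil\frac{36^2H^3\log A}{\varepsilon^2}\Big\rceil,\qquad N=(SA+1)T,$$
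$$m=\Big\lceil\frac{S+\log(3SAN/\eta)}{\xi^2}\Big\rceil,\qquad n=\Big\lceil\frac{2mSA}{\xi}\Big\rceil.$$
There are at most $SA$ restarts, and hence at most $N$ rounds.

*Concentration.* Condition on the past at the start of a round. Generate the outcomes at each pair from an independent list of i.i.d. draws. By Hoeffding's inequality and a union bound over sets of states, the first $m$ entries of a list have transition error above $\xi$ with probability at most $2^Se^{-2m\xi^2}$. They have reward error above $\xi$ with probability at most $2e^{-2m\xi^2}$. By the Chernoff bound, a pair with occupancy at least $\xi/(SA)$ fails to be fresh with probability at most $e^{-m/4}$.

Each of these probabilities is at most $\eta/(3SAN)$. Thus, with probability at least $1-\eta$, in every round all fresh rows are $\xi$-accurate and the other pairs have total occupancy at most $\xi$. We work on this event and consider the last copy of (7). Put $M_t=(P_t,r_t)=M(\pi_t)$, extended by the unreachable state $\top$.

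*The comparator.* Fix $\pi$ and let $V=V_{M_t}^\pi$, so that $0\le V\le H=V(\top)$. Consider $e=\tilde r_t-r_t+\gamma(\tilde P_t-P_t)V$, which vanishes at $\top$. At a fresh pair, $e\ge-\xi-\gamma H\xi=-H\xi$. At a pair that was fresh only in earlier rounds, Assumption 1 gives
$$e\ge q-(\delta_r+\xi)-\gamma H(\delta_P+\xi)=-H\xi.$$
At a pair that has never been fresh, $e\ge0$. Identity (3) now yields
$$J_{M_t}(\pi)\le J_{\tilde M_t}(\pi)+H^2\xi.\tag{12}$$

*The deployed policy.* Let $\tilde V=V_{\tilde M_t}^{\pi_t}$, so that $0\le\tilde V\le3H$, and set $\tilde e=\tilde r_t-r_t+\gamma(\tilde P_t-P_t)\tilde V$. Then $\tilde e\le3H\xi$ at fresh pairs and $\tilde e\le3H$ elsewhere. Using (3) with the models interchanged,
$$J_{\tilde M_t}(\pi_t)-J_{M_t}(\pi_t)=H\langle d_{M_t}^{\pi_t},\tilde e\rangle\le6H^2\xi.\tag{13}$$

*The range of the optimistic models.* The set of pairs that have never been fresh does not change during the last copy, and their rows are constant. Every other row of the table is $\xi$-accurate for some induced model. Thus the models passed to (7) have transition range at most $\delta_P+2\xi$ and reward range at most $(\delta_r+2\xi+q)/3$. Their parameters in (1) satisfy
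$$\tilde p\le p+2H\xi,\qquad\tilde q\le\tfrac53q+2H\xi.$$
By (10) and $4H\xi\le1$, we get $\tilde p\tilde q\le\frac53pq+7H\xi$. Apply Theorem 1, multiply by three, and add the errors (12) and (13):
$$\operatorname{Gap}(\mu)\le25Hpq+112H^2\xi+18\sqrt{H^3\log A/T}\le25F+\varepsilon.$$
The bounds on resources follow from the parameter choices and Remark 1. ∎

## 5 Optimality of the Floor

We next show that the order of $F$ cannot be improved. Throughout this section, fix $\gamma\in(0,1)$, $\delta_P\in(0,1]$ and $\delta_r\in[0,1]$. All three lower bounds use one family of models.

### 5.1 A Two-Stage Family

The actions are $\pm1$. The states are a set $O$ of *sources*, the states $1,\dots,n$, and two absorbing states $\oplus,\ominus$ with rewards $1,0$. A model is specified by numbers $v_i(b)\in[-1,1]$ and $u_{o,i}(a)\ge0$ with $\sum_iu_{o,i}(a)\le1$. Each non-absorbing state returns to itself with probability $1-\delta_P$. The remaining mass is assigned as follows.

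- At a source $o$, action $a$ earns $1/2$ and moves to $i$ with probability $\delta_Pu_{o,i}(a)$. Any mass left over is split equally between $\oplus$ and $\ominus$.
- At state $i$, action $b$ earns $(1+\delta_rv_i(b))/2$. It moves to $\oplus$ with probability $\delta_P(1+v_i(b))/2$ and to $\ominus$ with probability $\delta_P(1-v_i(b))/2$.

Any two such models are $(\delta_P,\delta_r)$-close. Let $u_{o,i}^\pi$ and $v_i^\pi$ be the averages of $u_{o,i}$ and $v_i$ under $\pi(\cdot|o)$ and $\pi(\cdot|i)$, respectively. Let $y_i\in[-1,1]$ be the mean action of $\pi$ at $i$, and let $\pi^a$ be the policy that always plays $a$.

**Lemma 3 (Values in the family).** *We have $V^\pi(i)=\frac H2+\frac{Hq}{2(1+p)}v_i^\pi$. If $\rho$ is supported on $O$, then*
$$J(\pi)=\frac H2+K\sum_{o,i}\rho(o)\,u_{o,i}^\pi v_i^\pi,\qquad\text{where }K:=\frac{Hpq}{2(1+p)^2}\ge\frac F8.$$

*Proof.* Put $W=V^\pi-H/2$, which equals $\pm H/2$ at the absorbing states. Since $1-\gamma(1-\delta_P)=(1+p)/H$, the Bellman equations read
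$$\frac{1+p}{H}W(i)=\frac q2v_i^\pi,\qquad\frac{1+p}{H}W(o)=\gamma\delta_P\sum_iu_{o,i}^\pi W(i).$$
These give both formulas. If $p\le1$, then $K\ge Hpq/8$. If $p\ge1$, then $q\ge p$ gives $K\ge H/8$. ∎

### 5.2 Discontinuous Environments

**Theorem 3 (Nonexistence below the floor).** *There is an environment with four states and two actions, satisfying Assumption 1, in which every mixture has gap at least $F/16$.*

*Proof.* Take $n=1$ and a single source, which is the initial state, and drop the indices. Given $\pi$, set $\sigma=1$ if $y\le0$ and $\sigma=-1$ otherwise. Define $M(\pi)$ by
$$u(a)=\mathbf 1\{a=\sigma\},\qquad v(b)=\frac{\sigma(b-y)}{1+|y|}.$$
Then $|v|\le1$, $v^\pi=0$ and $v(\sigma)=1$. By Lemma 3, in the model $M(\pi)$ the policy $\pi^\sigma$ gains $K$ over $\pi$, and $\pi^{-\sigma}$ gains zero. The gains of $\pi^{+1}$ and $\pi^{-1}$ thus sum to $K$ at every $\pi$. For any mixture, one of the two has expected gain at least $K/2\ge F/16$. ∎

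### 5.3 Lipschitz Environments

The previous example relies on a discontinuity. For Lipschitz environments the same floor persists as a bound on what can be found.

**Theorem 4 (Deployment lower bound).** *There is an absolute constant $c>0$ with the following property. Consider a randomized algorithm that makes $T\ge1$ deployments, observes each induced model exactly, and outputs an arbitrary mixture $\mu$. There is a $(\delta_P,\delta_r)$-Lipschitz environment with two actions and $O(\log(2T))$ states that has an exactly stable policy, but on which*
$$\operatorname{Gap}(\mu)\ge cF$$
*with probability at least $9/10$. If the output must be a single policy, the statement holds with $cH\min\{1,q\}$ in place of $cF$.*

*Proof.* Let $n,L,\kappa$ be as in Lemma 4 of the appendix, and take a single source as the initial state. Given a self-map $f$ of $[-1,1]^n$ that is $L$-Lipschitz in the maximum norm, put $g(y)=f(y)-y$ and $\lambda=1/(4L+8)$. Define $M(\pi)$ by
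$$v_i(b)=\lambda g_i(y)(b-y_i),\qquad u_i(a)=\frac1n\max\{v_i(a),0\}.$$
These parameters are admissible because $|g_i(y)(b-y_i)|\le4$.

The function $g_i(y)(b-y_i)$ is $(2L+4)$-Lipschitz in $y$. If two policies are within total variation $\zeta$ at every state, their mean actions differ by at most $2\zeta$. Hence each $v_i(b)$ changes by at most $\zeta$, and each vector $u(a)$ changes by at most $\zeta$ in $\ell_1$. The environment is therefore $(\delta_P,\delta_r)$-Lipschitz. At a Brouwer fixed point of $f$ we have $v=0$, so the corresponding policies are exactly stable.

For every $\pi$ we have $v_i^\pi=0$. By Lemma 3, the gain of $\pi^a$ over $\pi$ in $M(\pi)$ is $\frac Kn\sum_i\max\{v_i(a),0\}^2$. Since $f_i(y)\in[-1,1]$, choosing $a$ with the sign of $g_i(y)$ gives $v_i(a)\ge\lambda g_i(y)^2$. Averaging the two comparators and using the Cauchy–Schwarz inequality,
$$\operatorname{Gap}(\mu)\ge\frac{K\lambda^2}{2}\,\mathbb E_{\mu}\Big[\frac1n\sum_ig_i(y)^4\Big]\ge\frac{K\lambda^2}{2}\,\mathbb E_{\mu}\Big[\Big(\frac1n\sum_ig_i(y)^2\Big)^2\Big].$$
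Each deployment can be simulated by one evaluation of $f$. Lemma 4 therefore supplies an $f$ for which the right side is at least $K\lambda^2\kappa^4/4$ with probability at least $9/10$. This proves the first claim.

For the second claim, use the same construction with $\rho$ uniform on $\{1,\dots,n\}$. Against a single policy, play the sign of $g_i(y)$ at each state $i$. By Lemma 3, this gains at least
$$\frac{Hq}{2(1+p)}\cdot\frac\lambda n\sum_ig_i(y)^2.$$
Apply Lemma 4 and the inequality $q/(1+p)\ge\frac12\min\{1,q\}$. ∎

The second claim shows that the baseline of Section 3 is optimal for single policies, unless the number of deployments is exponential in $S$.

### 5.4 Online Learning

Theorem 1 is also a regret bound for online learning with changing transitions. If the models are chosen without seeing the learner's random choices, exponential weights over all $A^S$ deterministic policies has vanishing average regret. The next result shows that the floor returns when the learner must be efficient.

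**Theorem 5 (Computational lower bound).** *Fix rational $\gamma,\delta_P,\delta_r$ and a constant $\alpha>0$. Consider a randomized learner that knows $\rho$, runs in polynomial time, and outputs a stationary policy $\pi_t$ before observing $M_t$. Suppose that*
$$\max_\pi\ \mathbb E\Big[\frac1T\sum_{t=1}^T\big(J_{M_t}(\pi)-J_{M_t}(\pi_t)\big)\Big]\le\frac F{600}+\operatorname{poly}(S,A)\,T^{-\alpha}$$
*whenever the $M_t$ are i.i.d. from a family of pairwise $(\delta_P,\delta_r)$-close models. Then $\mathrm{NP}\subseteq\mathrm{BPP}$.*

*Proof.* We use Håstad's theorem [9] that approximating weighted Max-Cut within any constant ratio greater than $16/17$ is NP-hard. Take a graph on $\{1,\dots,n\}$ whose edge weights sum to one. Its maximum cut has weight $\mathrm{OPT}\ge1/2$.

Create a source for each edge $o=(i,j)$, oriented arbitrarily, and let $\rho(o)$ be its weight. To draw a model, sample independent uniform signs $z_1,\dots,z_n$ and set
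$$v_i(b)=z_ib,\qquad u_{o,i}(a)=\tfrac12\mathbf 1\{z_i=a\},\qquad u_{o,j}(a)=\tfrac12\mathbf 1\{z_j=-a\}.$$
All other entries of $u$ are zero. If $x_o$ is the mean action of $\pi$ at $o$, Lemma 3 gives
$$\mathbb E\,J_M(\pi)=\frac H2+\frac K4\sum_{o=(i,j)}\rho(o)\,x_o(y_i-y_j).$$
A maximum cut yields a policy with expected value $H/2+K\cdot\mathrm{OPT}/2$. Conversely, sample an action of $\pi$ independently at each vertex. The edge $(i,j)$ is cut with probability $(1-y_iy_j)/2\ge|y_i-y_j|/2$. The resulting cut therefore has expected weight at least $\frac2K(\mathbb E J_M(\pi)-H/2)$.

Since $F/600\le K/75$, polynomially many rounds bring the average regret below $K/72$. Round $\pi_t$ as above for a uniformly random $t$. Because $M_t$ is independent of $\pi_t$, the expected weight of the cut is at least
$$\mathrm{OPT}-\tfrac1{36}\ge\tfrac{17}{18}\mathrm{OPT}.$$
No cut exceeds $\mathrm{OPT}$, so with constant probability the weight is at least $0.943\,\mathrm{OPT}$. As $0.943>16/17$, taking the best of several repetitions completes the proof. ∎

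## 6 Incompatibility of Local and Global Stability

Mandal [13, Theorem 1] shows that the local gap can be driven to zero in every environment. Section 4 of that paper asks whether a single dynamic can do this while also attaining the global guarantee. We show that the required mixture may not exist.

**Theorem 6 (Incompatibility).** *For every $\gamma\in(0,1)$ and $\delta\in(0,1]$, there is an environment with three states and two actions, satisfying Assumption 1 with $(\delta_P,\delta_r)=(\delta,1)$, in which every mixture satisfies*
$$\operatorname{Gap}^{\rm loc}(\mu)\ge\frac{\gamma H\delta}{24}\qquad\text{or}\qquad\operatorname{Gap}(\mu)\ge\frac{\gamma H}{4}.$$

*Proof.* The initial state $o$ has reward zero, the states $s,z$ are absorbing, and the actions are $0,1$. Action $1$ at $o$ always leads to $s$. Define two models.

- In $M_0$, action $0$ at $o$ leads to $z$. The rewards are $r(z,\cdot)=1/2$ and $r(s,b)=b$.
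- In $M_1$, action $0$ at $o$ leads to $s$ with probability $\delta$ and to $z$ otherwise. The rewards are $r(z,\cdot)=1$ and $r(s,b)=1-b$.

Write $x=\pi(1|o)$ and $y=\pi(1|s)$. Then
$$J_{M_0}(\pi)=\gamma H\Big(\frac{1-x}2+xy\Big),\qquad J_{M_1}(\pi)=\gamma H\big(1-\delta y-(1-\delta)xy\big).$$
Let $M(\pi)=M_0$ if $y\le1/4$, and $M(\pi)=M_1$ otherwise. Put $\beta=\mu\{y>1/4\}$.

Moving toward the policy that always plays $0$ replaces $(x,y)$ by $(1-h)(x,y)$. If $y\le1/4$, the derivative of the value at $h=0$ is $\gamma Hx(\frac12-2y)\ge0$. If $y>1/4$, it is $\gamma H(\delta y+2(1-\delta)xy)\ge\gamma H\delta/4$. Hence
$$\operatorname{Gap}^{\rm loc}(\mu)\ge\beta\gamma H\delta/4.$$
The policy that always plays $1$ gains at least $\gamma H/2$ if $y\le1/4$, and loses at most $\gamma H$ otherwise. Hence
$$\operatorname{Gap}(\mu)\ge\gamma H(1-3\beta)/2.$$
The two alternatives follow from the cases $\beta\ge1/6$ and $\beta\le1/6$. ∎

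Take $\delta<1/(16H^2)$. The global floor of [13] is then at most $2\gamma H^3\delta<\gamma H/8$. Yet any sequence of mixtures whose local gaps tend to zero eventually has global gap at least $\gamma H/4$. No algorithm can output mixtures meeting both guarantees, whatever its feedback or running time.

## 7 Discussion

The optimal stability floor is governed by the product of the variation in transitions and the variation in values. It vanishes when the transitions are fixed, and it is of second order when the whole environment responds weakly.

Several questions remain. We have not optimized the constants or the sample complexity in Theorem 2, and that algorithm needs a bound on the range. Our online bound assumes full information. Whether it holds with a single trajectory from each adversarial model is not addressed here. Finally, all of our lower bounds concern stationary policies, and it would be useful to know how far efficient policies with memory can lower the floor.

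## References

[1] Y. Abbasi-Yadkori, P. Bartlett, V. Kanade, Y. Seldin, and C. Szepesvári. Online learning in Markov decision processes with adversarially chosen transition probability distributions. *NeurIPS*, 2013.

[2] I. Anagnostides, R. Chauhan, I. Panageas, T. Sandholm, and J. Yan. On the computational complexity of performative prediction. arXiv:2601.20180, 2026.

[3] M. G. Azar, R. Munos, and H. J. Kappen. Minimax PAC bounds on the sample complexity of reinforcement learning with a generative model. *Machine Learning*, 91, 2013.

[4] R. Brafman and M. Tennenholtz. R-max: A general polynomial time algorithm for near-optimal reinforcement learning. *JMLR*, 3, 2002.

[5] E. Even-Dar, S. Kakade, and Y. Mansour. Experts in a Markov decision process. *NeurIPS*, 2004.

[6] G. Farina and J. C. Perdomo. The stability of online algorithms in performative prediction. Preprint, 2026.

[7] G. Farina and J. C. Perdomo. Stabilizing performative feedback loops with minimal model deployments. arXiv:2609.14065, 2026.

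[8] M. Geist, B. Scherrer, and O. Pietquin. A theory of regularized Markov decision processes. *ICML*, 2019.

[9] J. Håstad. Some optimal inapproximability results. *Journal of the ACM*, 48, 2001.

[10] M. Hirsch, C. Papadimitriou, and S. Vavasis. Exponential lower bounds for finding Brouwer fixed points. *Journal of Complexity*, 5, 1989.

[11] H. Jin, Y. Peng, W. Yang, S. Wang, and Z. Zhang. Federated reinforcement learning with environment heterogeneity. *AISTATS*, 2022.

[12] T. Jin, J. Liu, C. Rouyer, W. Chang, C.-Y. Wei, and H. Luo. No-regret online reinforcement learning with adversarial losses and transitions. *NeurIPS*, 2023.

[13] D. Mandal. Local and global stability in performative reinforcement learning. arXiv:2609.06467, 2026.

[14] D. Mandal, S. Triantafyllou, and G. Radanovic. Performative reinforcement learning. *ICML*, 2023.

[15] J. C. Perdomo, T. Zrnic, C. Mendler-Dünner, and M. Hardt. Performative prediction. *ICML*, 2020.

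[16] B. Rank, S. Triantafyllou, D. Mandal, and G. Radanovic. Performative reinforcement learning in gradually shifting environments. *UAI*, 2024.

[17] S. Ross and J. A. Bagnell. Agnostic system identification for model-based reinforcement learning. *ICML*, 2012.

[18] A. Rubinstein. Settling the complexity of computing approximate two-player Nash equilibria. *FOCS*, 2016.

[19] J. Y. Yu and S. Mannor. Arbitrarily modulated Markov decision processes. *CDC*, 2009.

[20] A. Zimin and G. Neu. Online learning in episodic Markovian decision processes by relative entropy policy search. *NeurIPS*, 2013.

# Appendix

## A A query bound for fixed points

Exponential query bounds for Brouwer fixed points are classical [10]. We need a version in which the map is Lipschitz in the maximum norm, the residual is averaged over coordinates, and the output is a distribution. We include a proof for completeness. In this appendix, $\langle y,y'\rangle=\frac1n\sum_iy_iy_i'$ and $\|y\|=\langle y,y\rangle^{1/2}\le\|y\|_\infty$.

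**Lemma 4 (Hidden fixed points).** *There are absolute constants $L,\kappa>0$ with the following property. Let $T\ge1$, $N=2T+2$ and $n=\lceil128\log(20N^2)\rceil$. Consider a randomized algorithm that evaluates an unknown self-map $f$ of $[-1,1]^n$ at $T$ points and outputs a distribution $\nu$ on the cube. There is an $f$, $L$-Lipschitz in the maximum norm, such that with probability at least $9/10$,*
$$\nu\{y:\|f(y)-y\|\ge\kappa\}\ge\tfrac12.$$

*Proof.* *The path.* Draw $c_1,\dots,c_N$ independently and uniformly from $\{\pm1\}^n$. For $z\in\mathbb R$, set
$$\ell_k(z)=\max\{0,1-|z-k|\},\qquad\Gamma(z)=\sum_{k=1}^N\ell_k(z)c_k.$$
The curve $\Gamma$ lies in the cube, vanishes for $z\le0$, and is $2$-Lipschitz in the maximum norm.

Let $E$ be the event that $|\langle c_j,c_k\rangle|\le1/8$ for all $j\ne k$. Hoeffding's inequality gives $\Pr(E^c)\le N^2e^{-n/128}$. On $E$, Gershgorin's theorem shows that $\|\sum_ka_kc_k\|\ge\frac12\max_k|a_k|$ whenever at most four coefficients are nonzero. We deduce that, on $E$,
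$$\|\Gamma(z)-\Gamma(z')\|\ge\tfrac16\min\{1,|z-z'|\}\qquad\text{for }z,z'\in[0,N],\tag{14}$$
$$\|\Gamma(z)-a\Gamma(z-2)\|\ge\tfrac14\qquad\text{for }z\in[1,N],\ a\in[0,1].\tag{15}$$

To check (14), suppose $z'<z=k+\alpha$, with $k$ an integer and $\alpha\in(0,1]$. If $z'\ge k$, the coefficients of $c_{k+1}$ differ by $z-z'$. If $z'=k-\beta$ with $\beta\in(0,1]$, the coefficients of $c_{k+1}$ and $c_k$ differ by $\alpha$ and $|\alpha-\beta|$, and the larger is at least $(\alpha+\beta)/3$. If $z'<k-1$, one of these two coefficients differs by at least $1/2$. For (15), an integer $k$ nearest to $z$ has $\ell_k(z)\ge1/2$ and $\ell_k(z-2)=0$.

*The map.* Put $\theta=1/1000$ and $w(z,y)=\max\{0,3\theta-\|y-\Gamma(z)\|\}$. For $j\in\{1,\dots,N\}$, define
$$d_j(y)=3\theta-\max_{z\in[0,j]}w(z,y),\qquad\sigma_j(y)=\frac{\int_0^jz\,w(z,y)\,dz}{\int_0^jw(z,y)\,dz}.$$
Thus $d_j$ is the distance to $\Gamma([0,j])$, capped at $3\theta$. We use $\sigma_j$ only where $d_j\le2\theta$. Set $f_j(y)=0$ if $d_j(y)\ge2\theta$, and otherwise set
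$$f_j(y)=\min\Big\{1,\,2-\frac{d_j(y)}\theta\Big\}\;\Gamma\Big(\sigma_j(y)+\max\Big\{-2,\,1-\frac{3d_j(y)}\theta\Big\}\Big).$$
The map $f_j$ depends only on those $c_k$ with $k\le j+1$. We write $f,d,\sigma$ for $f_N,d_N,\sigma_N$. Assume $E$ in the next two steps.

*Lipschitz continuity.* Let $\|y-y'\|\le\theta$, and suppose first that $d(y),d(y')\le2\theta$. By (14), the supports of $w(\cdot,y)$ and $w(\cdot,y')$ in $[0,N]$ lie in a common interval of length $42\theta<1$. Also, $w(\cdot,y')\ge\theta/2$ on a subinterval of $[0,N]$ of length $\theta/4$. Therefore
$$|\sigma(y')-\sigma(y)|=\frac{\big|\int_0^N(z-\sigma(y))\,(w(z,y')-w(z,y))\,dz\big|}{\int_0^Nw(z,y')\,dz}\le\frac8{\theta^2}\|y-y'\|.$$
Since $d$ is $1$-Lipschitz, it follows that $\|f(y)-f(y')\|_\infty\le(16\theta^{-2}+7\theta^{-1})\|y-y'\|$. If instead $d(y')>2\theta$, then $f(y')=0$ and $\|f(y)\|_\infty\le\|y-y'\|/\theta$. Subdividing segments shows that $f$ is Lipschitz on the whole cube, with $L=17\theta^{-2}$.

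*Residuals.* Call $y$ *$j$-blind* if $\langle c_k,y\rangle\le1/4$ for all $k\ge j$. If $w(z,y)>0$ for some $z\in[j,N]$, then an integer $k\ge j$ nearest to $z$ satisfies
$$\langle c_k,y\rangle\ge\tfrac12-\tfrac1{16}-3\theta>\tfrac14.$$
So at a $j$-blind point, $w(\cdot,y)$ vanishes on $[j,N]$. In particular $f(y)=f_j(y)$, and $\sigma(y)\le j$ whenever it is defined.

We claim that every $(N-1)$-blind point has $\|f(y)-y\|\ge\kappa:=\theta/12$. If $d(y)\le2\theta$, then (14) shows that the support of $w(\cdot,y)$ in $[0,N]$ has diameter at most $36\theta$. Comparing $\sigma(y)$ with a closest point of the path gives $\|y-\Gamma(\sigma(y))\|\le74\theta$. There are three cases.

1. If $d(y)<\theta/12$, then $f(y)=\Gamma(\sigma(y)+b)$ for some $b\in[\frac34,1]$. By (14), the residual is at least $\frac18-74\theta>\kappa$.
2. If $\theta<d(y)<2\theta$ and $\sigma(y)\ge2$, then by (15) the residual is at least $\frac14-74\theta>\kappa$.
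3. In all other cases, $d(y)\ge\kappa$ and $f(y)\in\Gamma([0,N])$. The residual is then at least $d(y)$.

*Queries.* Run the algorithm in a simulation that answers query $t$ using $f_{2t-1}$. In the simulation, query $t$ depends only on $c_1,\dots,c_{2t-2}$ and the algorithm's own randomness. By Hoeffding's inequality, it fails to be $(2t-1)$-blind with probability at most $Ne^{-n/32}$.

The simulated output is independent of $c_{N-1}$ and $c_N$. The expected mass it assigns to points that are not $(N-1)$-blind is therefore at most $2e^{-n/32}$. By Markov's inequality, this mass exceeds $1/2$ with probability at most $4e^{-n/32}$.

Together with $E^c$, these failure events have probability at most
$$N^2e^{-n/128}+(TN+4)e^{-n/32}\le2N^2e^{-n/128}\le\tfrac1{10}.$$
If none of them occurs, every simulated answer agrees with $f$. The simulation then coincides with the run on $f$, and the output satisfies the conclusion. By averaging, some fixed choice of $c_1,\dots,c_N$ in $E$ gives the conclusion with probability at least $9/10$ over the algorithm's randomness. ∎
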